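\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\Ho}{\mathring H}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{propo}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\title[A reflection argument for Dirac shell interactions]{A reflection argument for Dirac shell interactions: on the self-adjointness and the confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dirac operator in $\R^3$ with electrostatic and Lorentz scalar shell potentials of strengths $\lambda_e,\lambda_s$ on a compact $\CC^2$ surface is considered. A short proof is given of the theorem of Arrizabalaga, Mas and Vega that this operator is self-adjoint for $\lambda_e^2-\lambda_s^2\neq4$, and that it then confines exactly when $\lambda_e^2-\lambda_s^2=-4$. The jump of a spinor is cancelled by means of its mirror image, which reduces the problem to the free operator. No compactness, Fredholm theory or extension theory is needed.

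The general criteria of the same authors for confinement and for point spectrum are also recovered.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Arrizabalaga, Mas and Vega in \cite{AMV2}. Fix $m>0$ and let $H=-i\alpha\cdot\nabla+m\beta$ be the free Dirac operator in $\R^3$. Of the Dirac matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ we only use that they are Hermitian $4\times4$ matrices with
\begin{equation}\label{clifford}
\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk},\qquad
\alpha_j\beta+\beta\alpha_j=0,\qquad \beta^2=1.
\end{equation}

Let $\Omega_+\subset\R^3$ be a bounded domain with $\CC^2$ boundary $\Sigma$, surface measure $\sigma$ and outward normal $N$, and put $\Omega_-=\R^3\setminus\overline{\Omega_+}$. For $\lambda_e,\lambda_s\in\R$, consider the potential
$$V_{es}(u)=\tfrac12(\lambda_e+\lambda_s\beta)(u_++u_-)\sigma,$$
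where $u_\pm$ are the boundary values of $u$ from $\Omega_\pm$. The result in question is \cite[Theorem 5.5]{AMV2}. It says that $H+V_{es}$ is self-adjoint on an explicit domain when $\lambda_e^2-\lambda_s^2\neq0,4$, and that the evolution it generates keeps particles on their own side of $\Sigma$ precisely when $\lambda_e^2-\lambda_s^2=-4$. The case of the sphere goes back to \cite{DES}.

The difficult part is the self-adjointness. In \cite{AMV2} it is derived from four ingredients: an inversion formula for a Cauchy-type singular integral $C_\sigma$ on $\Sigma$, the compactness of the anticommutator $\{\alpha\cdot N,C_\sigma\}$, Fredholm theory, and an abstract theorem from \cite{AMV1}. The later proof in \cite{BEHL} also gives Sobolev regularity of the domain. It uses that $C_\sigma^2-1/4$ gains half a derivative, together with the Fredholm alternative. Other approaches rely on Calder\'on projectors in Sobolev spaces of negative order \cite{OV}, on boundary triples \cite{BH,BHSS}, or on the Shapiro--Lopatinski theory of elliptic boundary problems \cite{GUV,Rab}.

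We neither solve an equation on $\Sigma$ nor use a boundary regularity theorem. The potential amounts to a transmission condition $u_+-u_-=J(u_++u_-)$, where $J$ is a matrix with $J^2=-\kappa$ and $\kappa=(\lambda_e^2-\lambda_s^2)/4$. Write it as
$$u_+-Ju_-=u_-+Ju_+.$$
Let $r$ be the reflection across $\Sigma$ and, near $\Sigma$, set $Su=\pm J(u\circ r)$ in $\Omega_\pm$. The condition then says that $w=u-Su$ has no jump. So $w$ belongs to the domain of the free operator, which is $W^{1,2}(\R^3)^4$ by Plancherel's theorem. Since $S^2=\kappa$, we get $u$ back from
$$(1-\kappa)u=w+Sw.$$
Applied to a function in the domain of the adjoint, this identity proves the self-adjointness. It also shows why $\kappa=1$ is exceptional.

The closest earlier argument is that of Arrizabalaga, Le Treust and Raymond \cite[Section 2]{ALR} for the MIT bag model, which corresponds to $(\lambda_e,\lambda_s)=(0,2)$. They extend a function in the domain of the adjoint by reflection, and they test it against a function plus its reflection. Both ideas are used here. For curved boundaries they localize, reflect the coefficients as well, and prove an elliptic estimate and a density result for an operator with Lipschitz coefficients. The congruence in \cite{DP} carries their conclusion along the hyperbola $\kappa=-1$, but it cannot change $\kappa$. What we add is the two-sided operator $S$, whose algebra covers every $\kappa$, and the observation that the interior estimate already controls the curvature, so that $H$ never has to be modified. Reflections play a comparable role in scalar transmission problems with sign-changing coefficients \cite{BCC}.

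Section \ref{s prelim} contains the interior estimate and Green's formula. It also rewrites the domain used in \cite{AMV2}, which is defined through layer potentials, in terms of boundary values. This translation requires the classical jump relation for the harmonic single layer potential. Section \ref{s sa}, which does not depend on the translation, contains the reflection argument. The main theorem is Theorem \ref{main} in Section \ref{s conf}. As by-products, Proposition \ref{criterion} and Section \ref{s spec} recover \cite[Theorem 5.4, Proposition 3.1 and Theorem 3.3]{AMV2}. We do not revisit the other results of that paper, such as those on the sphere, and we do not treat Lipschitz surfaces (for these, see \cite{BHSS,BKMP}).

\section{Preliminaries}\label{s prelim}

We write $\mu$ for the Lebesgue measure. The scalar products $\langle\cdot,\cdot\rangle_\mu$ of $L^2(\mu)^4$ and $\langle\cdot,\cdot\rangle_\sigma$ of $L^2(\sigma)^4$ are linear in the first entry. Set
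$$s=\chi_{\Omega_+}-\chi_{\Omega_-},\qquad \rho=-s\operatorname{dist}(\cdot,\Sigma),\qquad U_t=\{|\rho|<t\}.$$
Since $\Sigma$ is compact and $\CC^2$, there is $\delta>0$ such that $(x,\tau)\mapsto x+\tau N(x)$ is a $\CC^1$ diffeomorphism of $\Sigma\times(-2\delta,2\delta)$ onto $U_{2\delta}$ (see \cite[Section 14.6]{GT}). In these coordinates $\rho=\tau$, $\nabla\rho=N(x)$ and $d\mu=(1+O(|\tau|))\,d\sigma\,d\tau$. We extend $N$ to $U_{2\delta}$ as the $\CC^1$ field $\nabla\rho$.

By \eqref{clifford} and Plancherel's theorem,
\begin{equation}\label{free}
u,Hu\in L^2(\mu)^4\ \Longrightarrow\ u\in W^{1,2}(\R^3)^4\ \text{ and }\ \|Hu\|_\mu^2=\|\nabla u\|_\mu^2+m^2\|u\|_\mu^2.
\end{equation}
Let $\Ho u$ denote the restriction of the distribution $Hu$ to $\R^3\setminus\Sigma$. Put
$$\MM=\{u\in L^2(\mu)^4:\,\Ho u\in L^2(\mu)^4\},\qquad \WW=W^{1,2}(\R^3\setminus\Sigma)^4,$$
and let $\WW_0$ be the closure of $\CC_c^\infty(\R^3\setminus\Sigma)^4$ in $\WW$. For $u,v\in\MM$ we define
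$$\omega(u,v)=\langle\Ho u,v\rangle_\mu-\langle u,\Ho v\rangle_\mu.$$
By density, $\omega(u,v)=0$ as soon as $u$ or $v$ lies in $\WW_0$.

\begin{lema}\label{l cutoff}
Let $u,v\in\MM$, and set $\eta_t=\min\{1,|\rho|/t\}$ for $0<t\leq\delta$. Then:
\begin{itemize}
\item[$(i)$] $\eta_tu\in\WW_0$. In particular, $u\in W^{1,2}_{\rm loc}(\R^3\setminus\Sigma)^4$ and $\eta_\delta|\nabla u|\in L^2(\mu)$.
\item[$(ii)$] $\displaystyle\omega(u,v)=\lim_{t\searrow0}\frac{-i}{t}\int_{U_t}s\,(\alpha\cdot N)u\cdot\overline v\,d\mu.$
\end{itemize}
\end{lema}

\begin{proof}
For $\epsilon>0$, the bounded Lipschitz function $\zeta=\max\{\eta_t-\epsilon,0\}$ vanishes near $\Sigma$. Hence
$$H(\zeta u)=\zeta\Ho u-i(\alpha\cdot\nabla\zeta)u\quad\text{in }\R^3,$$
and $\zeta u\in\WW_0$ by \eqref{free}. As $\epsilon\to0$, both $\zeta u$ and the right hand side converge in $L^2(\mu)^4$ to the same expressions with $\eta_t$ in place of $\zeta$. By \eqref{free}, $\zeta u\to\eta_tu$ in $\WW$, which proves $(i)$. Since $\nabla\eta_t=-t^{-1}sN\chi_{U_t}$, the equality $\omega(\eta_tu,v)=0$ reads
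$$\langle\eta_t\Ho u,v\rangle_\mu-\langle\eta_tu,\Ho v\rangle_\mu=\frac{-i}{t}\int_{U_t}s\,(\alpha\cdot N)u\cdot\overline v\,d\mu.$$
Letting $t\to0$ gives $(ii)$.
\end{proof}

Let $\EE$ be the space of those $u\in\MM$ whose traces $x\mapsto u(x\mp\tau N(x))$ converge in $L^2(\sigma)^4$ as $\tau\searrow0$, and call the limits $u_\pm$. It contains $\WW$, where $u_\pm$ are the usual Sobolev traces. For $u,v\in\EE$, Lemma \ref{l cutoff}$(ii)$ in normal coordinates gives $\omega(u,v)=-i\langle(\alpha\cdot N)u_+,v_+\rangle_\sigma+i\langle(\alpha\cdot N)u_-,v_-\rangle_\sigma$, that is,
\begin{equation}\label{green}
2i\,\omega(u,v)=\langle(\alpha\cdot N)(u_+-u_-),v_++v_-\rangle_\sigma+\langle u_++u_-,(\alpha\cdot N)(v_+-v_-)\rangle_\sigma.
\end{equation}

The rest of this section serves only to connect with the notation of \cite{AMV2}. Let $a\in(-m,m)$ and $k=\sqrt{m^2-a^2}$. The Fourier transform shows that $H-a$ is an isomorphism from $W^{1,2}(\R^3)^4$ onto $L^2(\mu)^4$, and from $L^2(\mu)^4$ onto $W^{-1,2}(\R^3)^4$. Its inverse is the convolution with
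$$\phi^a(x)=(H+a)\frac{e^{-k|x|}}{4\pi|x|}=\frac{e^{-k|x|}}{4\pi|x|}\Big(a+m\beta+(1+k|x|)\,\frac{i\alpha\cdot x}{|x|^2}\Big).$$
Let $G\in L^2(\mu)^4$ and $g\in L^2(\sigma)^4$. By the trace theorem $g\sigma\in W^{-1,2}(\R^3)^4$, so $\Phi^a(G+g):=\phi^a*(G\mu+g\sigma)$ is the only solution in $L^2(\mu)^4$ of
\begin{equation}\label{source}
(H-a)u=G\mu+g\sigma.
\end{equation}
Denote by $\Phi^a_\sigma(G)$ the trace of $\Phi^a(G)$ on $\Sigma$, by $C^a_\pm(g)$ the non-tangential limits of $\Phi^a(g)$ from $\Omega_\pm$, and by $C^a_\sigma(g)(x)$ the principal value of $\int\phi^a(x-z)g(z)\,d\sigma(z)$ at $x\in\Sigma$. The superscript is dropped when $a=0$.

These limits exist by the following classical theorem (see \cite{FJR} and \cite[Sections 3.2 and 3.3]{HMT}). For $h\in L^2(\sigma)$, the field
$$y\mapsto\int\frac{y-z}{4\pi|y-z|^3}\,h(z)\,d\sigma(z)$$
has non-tangential maximal functions in $L^2(\sigma)$. Its principal value $R_\sigma h$ exists a.e.\ on $\Sigma$, the operator $R_\sigma$ is bounded in $L^2(\sigma)$, and the non-tangential limits from $\Omega_\pm$ are $\mp\frac12Nh+R_\sigma h$ a.e.

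Indeed, the remainder $\phi^a(x)-i\alpha\cdot x/(4\pi|x|^3)$ has norm at most $m/|x|$. If $y$ approaches $x\in\Sigma$ non-tangentially, then $|y-z|\geq c|x-z|$ for all $z\in\Sigma$. So the potential of the remainder is dominated by a multiple of $\int|x-z|^{-1}|g(z)|\,d\sigma(z)$, whose $L^2(\sigma)$ norm is $O(\|g\|_\sigma)$ by Schur's test. By dominated convergence, this potential has no jump. Therefore
\begin{equation}\label{plemelj}
C^a_\pm=\mp\tfrac i2(\alpha\cdot N)+C^a_\sigma,\qquad \sup_{|a|<m}\|C^a_\sigma\|<\infty,
\end{equation}
and the limits along the normals also hold in $L^2(\sigma)^4$.

\begin{lema}\label{l dict}
For each $a\in(-m,m)$, the map $(G,g)\mapsto u=\Phi^a(G+g)$ is a bijection from $L^2(\mu)^4\times L^2(\sigma)^4$ onto $\EE$. Moreover, $u_\pm=\Phi^a_\sigma(G)+C^a_\pm(g)$ and
$$G=(\Ho-a)u,\qquad g=i(\alpha\cdot N)(u_+-u_-),\qquad \tfrac12(u_++u_-)=\Phi^a_\sigma(G)+C^a_\sigma(g).$$
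\end{lema}

\begin{proof}
Everything but the surjectivity follows from \eqref{source} and \eqref{plemelj}. Given $u\in\EE$, formula \eqref{green} with $v\in\CC^\infty_c(\R^3)^4$ says that $Hu=(\Ho u)\mu+i(\alpha\cdot N)(u_+-u_-)\sigma$. Thus $u$ solves an equation of the form \eqref{source}.
\end{proof}

To a bounded operator $\Lambda$ in $L^2(\sigma)^4$, the paper \cite{AMV2} associates the operator $T_\Lambda$ which sends $\Phi(G+g)$ to $G$ and is defined when $\Phi_\sigma(G)=\Lambda(g)$. By Lemma \ref{l dict}, $T_\Lambda$ is the restriction of $\Ho$ to
\begin{equation}\label{domain}
D(T_\Lambda)=\{u\in\EE:\,u_++u_-=P_\Lambda(u_+-u_-)\},\qquad P_\Lambda=2i(\Lambda+C_\sigma)(\alpha\cdot N).
\end{equation}

\section{On the self-adjointness}\label{s sa}

Given any $\lambda_e,\lambda_s\in\R$, set
$$B=\lambda_e+\lambda_s\beta,\qquad J=\tfrac i2(\alpha\cdot N)B,\qquad \kappa=\tfrac14(\lambda_e^2-\lambda_s^2),$$
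so that $J^2=-\kappa$ by \eqref{clifford}. Let $A$ be the restriction of $\Ho$ to the functions $u\in\WW$ with
\begin{equation}\label{tc}
u_+-u_-=J(u_++u_-).
\end{equation}
The matrix $(\alpha\cdot N)J=\frac i2B$ is skew-Hermitian, so \eqref{green} gives
\begin{equation}\label{symm}
\omega(u,v)=0\quad\text{whenever $u,v\in\EE$ satisfy \eqref{tc}.}
\end{equation}
In particular, the densely defined operator $A$ is symmetric.

The reflection $r(x)=x-2\rho(x)N(x)$ is a $\CC^1$ involution of $U_{2\delta}$. It satisfies $\rho\circ r=-\rho$, $N\circ r=N$ and
\begin{equation}\label{dr}
\partial_jr_l=\delta_{jl}-2N_jN_l+O(|\rho|)\quad\text{in }U_\delta.
\end{equation}
Let $\theta=\theta_0\circ\rho$, where $\theta_0\in\CC_c^\infty(-\delta,\delta)$ is real, even and equal to $1$ near $0$. We define
$$Su=s\,\theta\,J\,(u\circ r)\ \text{ in }U_\delta,\qquad Su=0\ \text{ elsewhere.}$$

\begin{lema}\label{l reflection}
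The operator $S$ has the following properties:
\begin{itemize}
\item[$(i)$] $S^2=\kappa\,\theta^2$,
\item[$(ii)$] $S\WW\subset\WW$, and $(Su)_\pm=\pm Ju_\mp$ for $u\in\WW$,
\item[$(iii)$] $S\MM\subset\MM$,
\item[$(iv)$] $\omega(Su,v)=-\omega(u,Sv)$ for $u,v\in\MM$.
\end{itemize}
\end{lema}

\begin{proof}
Composition with $r$ fixes $\theta$ and $J$ and changes the sign of $s$. Hence $S^2=-\theta^2J^2$, which is $(i)$. Part $(ii)$ holds because $\theta J$ is $\CC^1$ with compact support, and $r$ is a $\CC^1$ diffeomorphism which fixes $\Sigma$ pointwise and exchanges its two sides.

For $(iii)$, note that multiplication by $B$ preserves $\MM$, since $\beta$ anticommutes with $\alpha\cdot\nabla$. The factor $s\theta$ has bounded gradient off $\Sigma$. So it suffices to show that $\alpha\cdot\nabla\big((\alpha\cdot N)(u\circ r)\big)$ is square integrable in $U_\delta\setminus\Sigma$ for all $u\in\MM$. By \eqref{clifford},
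$$\sum_j\alpha_j(\alpha\cdot N)(\delta_{jl}-2N_jN_l)=\alpha_l(\alpha\cdot N)-2N_l=-(\alpha\cdot N)\alpha_l.$$
The chain rule and \eqref{dr} then give
$$\alpha\cdot\nabla\big((\alpha\cdot N)(u\circ r)\big)=-(\alpha\cdot N)\big((\alpha\cdot\nabla u)\circ r\big)+O\big((|u|+|\rho||\nabla u|)\circ r\big).$$
The first term is square integrable because $u\in\MM$, and the second by Lemma \ref{l cutoff}$(i)$.

For $(iv)$, consider the integrable function $F=\frac i2Bu\cdot\overline{v\circ r}$ on $U_\delta$. Where $\theta=1$, the identity $(\alpha\cdot N)J=\frac i2B$ yields
$$s\,(\alpha\cdot N)Su\cdot\overline v=F\circ r,\qquad s\,(\alpha\cdot N)u\cdot\overline{Sv}=-F.$$
Moreover, $r$ maps $U_t$ onto itself with $|\det\nabla r|=1+O(t)$, by \eqref{dr}. Lemma \ref{l cutoff}$(ii)$ and a change of variables give
\[|\omega(Su,v)+\omega(u,Sv)|=\lim_{t\searrow0}\frac1t\Big|\int_{U_t}(F\circ r-F)\,d\mu\Big|\leq C\lim_{t\searrow0}\int_{U_t}|F|\,d\mu=0.\qedhere\]
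\end{proof}

\begin{teo}\label{t sa}
If $\lambda_e^2-\lambda_s^2\neq4$, then $A$ is self-adjoint.
\end{teo}

\begin{proof}
Let $v\in D(A^*)$. We have to show that $v\in D(A)$. Testing against $\CC_c^\infty(\R^3\setminus\Sigma)^4$ gives $v\in\MM$ and $A^*v=\Ho v$. Hence $\omega(u,v)=0$ for all $u\in D(A)$.

Set $w=v-Sv$, which belongs to $\MM$ by Lemma \ref{l reflection}$(iii)$. For $\psi\in\CC_c^\infty(\R^3)^4$, Lemma \ref{l reflection}$(ii)$ shows that
\begin{equation}\label{test}
(\psi+S\psi)_\pm=(1\pm J)\psi,\quad\text{and so}\quad\psi+S\psi\in D(A).
\end{equation}
By Lemma \ref{l reflection}$(iv)$,
$$\langle H\psi,w\rangle_\mu-\langle\psi,\Ho w\rangle_\mu=\omega(\psi,v-Sv)=\omega(\psi+S\psi,v)=0.$$
Thus $Hw\in L^2(\mu)^4$ as a distribution on all of $\R^3$, and $w\in W^{1,2}(\R^3)^4$ by \eqref{free}.

Lemma \ref{l reflection}$(i)$ gives $w+Sw=(1-\kappa\theta^2)v$, that is,
\begin{equation}\label{recover}
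(1-\kappa)\,v=w+Sw-\kappa(1-\theta^2)v.
\end{equation}
The right hand side is in $\WW$ by Lemmata \ref{l reflection}$(ii)$ and \ref{l cutoff}$(i)$, because $1-\theta^2$ vanishes near $\Sigma$. Since $\kappa\neq1$, we get $v\in\WW$. Finally, $w_+=w_-$ means that $v_+-Jv_-=v_-+Jv_+$, which is \eqref{tc}.
\end{proof}

\begin{remark}
For $\kappa=1$ the same proof shows that $A$ is essentially self-adjoint, a fact obtained by other means in \cite{BH,OV} for $\lambda_s=0$ and in \cite{Ben} in general. Indeed, \eqref{recover} now says that $w+Sw=0$ near $\Sigma$. Hence $(1\pm J)w=0$ on $\Sigma$ for both signs, so $w$ has zero trace. That is, $v-Sv\in\WW_0$ for every $v\in D(A^*)$. For $u,v\in D(A^*)$ it follows that
$$\omega(u,v)=\omega(Su,v)=-\omega(u,Sv)=-\omega(u,v),$$
and so $A^*$ is symmetric.
\end{remark}

\section{On the confinement}\label{s conf}

A self-adjoint operator $T$ is said to make $\Sigma$ impenetrable if $e^{-itT}$ leaves both $L^2(\Omega_+)^4$ and $L^2(\Omega_-)^4$ invariant for all $t\in\R$. This property is governed by the multiplication by $s$, which preserves $\WW$, $\EE$ and $\MM$ and commutes with $\Ho$. Since $(su)_\pm=\pm u_\pm$,
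\begin{equation}\label{swap}
\text{replacing $u$ by $su$ exchanges $u_++u_-$ and $u_+-u_-$.}
\end{equation}
The next lemma is well known; compare \cite[Section V]{DES} and \cite[Lemma 5.3]{AMV2}.

\begin{lema}\label{l conf}
A self-adjoint restriction $T$ of $\Ho$ makes $\Sigma$ impenetrable if and only if $sD(T)\subset D(T)$.
\end{lema}

\begin{proof}
The spaces $L^2(\Omega_\pm)^4$ are the eigenspaces of the unitary involution $s$. So they are invariant exactly when $e^{-itT}$ coincides with $se^{-itT}s=e^{-it\,sTs}$ for all $t$, that is, when $T=sTs$. These two operators are the restrictions of $\Ho$ to $D(T)$ and to $sD(T)$. As $s^2=1$, they agree if and only if $sD(T)\subset D(T)$.
\end{proof}

Although the main theorem does not need it, we first deduce the general criterion of \cite[Theorem 5.4]{AMV2}.

\begin{propo}\label{criterion}
If $T_\Lambda$ is self-adjoint and $\{C_\sigma(\alpha\cdot N),\Lambda(\alpha\cdot N)\}=-(\Lambda(\alpha\cdot N))^2$, then $T_\Lambda$ makes $\Sigma$ impenetrable.
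\end{propo}

\begin{proof}
Let $P_0=2iC_\sigma(\alpha\cdot N)$. By Lemma \ref{l dict}, the functions $u\in\EE$ with $\Ho u=0$ satisfy $u_++u_-=P_0(u_+-u_-)$, and their jumps $u_+-u_-$ fill $L^2(\sigma)^4$. This class is invariant under $s$, so $P_0^2=1$ by \eqref{swap}. The hypothesis says that $P_\Lambda^2=P_0^2$. Hence $P_\Lambda^2=1$, and $sD(T_\Lambda)\subset D(T_\Lambda)$ by \eqref{domain} and \eqref{swap}.
\end{proof}

\subsection{Electrostatic and Lorentz scalar shell potentials}
We can now prove \cite[Theorem 5.5]{AMV2} in its original formulation.

\begin{teo}\label{main}
Let $\Sigma$ be of class $\CC^2$, and let $\lambda_e,\lambda_s\in\R$ satisfy $\lambda_e^2-\lambda_s^2\neq0,4$. Consider $T=H+V_{es}$ on
$$D(T)=\{\Phi(G+g):\,G\in L^2(\mu)^4,\ g\in L^2(\sigma)^4,\ \Phi_\sigma(G)=\Lambda(g)\},$$
where
$$\Lambda=\frac{\lambda_s\beta-\lambda_e}{\lambda_e^2-\lambda_s^2}-C_\sigma.$$
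Then $T$ is self-adjoint, and it makes $\Sigma$ impenetrable if and only if $\lambda_e^2-\lambda_s^2=-4$.
\end{teo}

\begin{proof}
Here $\Lambda+C_\sigma=-B^{-1}$. For $u=\Phi(G+g)\in D(T)$, Lemma \ref{l dict} gives $V_{es}(u)=B(\Lambda+C_\sigma)(g)\,\sigma=-g\sigma$. Thus $Tu=G$, that is, $T=T_\Lambda$. Since $P_\Lambda=J^{-1}$, \eqref{domain} shows that $D(T)$ consists of the functions in $\EE$ which satisfy \eqref{tc}. By \eqref{symm}, $T$ is a symmetric extension of $A$. But $A$ is self-adjoint by Theorem \ref{t sa}, so $T=A$.

Let $u\in D(T)$. By \eqref{swap}, $su\in D(T)$ if and only if $u_++u_-=J(u_+-u_-)$. In view of \eqref{tc} and $J^2=-\kappa$, this is the equation
$$(1+\kappa)(u_++u_-)=0.$$
It holds for all $u\in D(T)$ if $\kappa=-1$. If $\kappa\neq-1$, it fails for the function $u=\psi+S\psi$ in \eqref{test} as soon as $\psi|_\Sigma\not\equiv0$, because $u_++u_-=2\psi$. Lemma \ref{l conf} concludes the proof.
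\end{proof}

The equality $T=A$ also gives $D(T)\subset W^{1,2}(\R^3\setminus\Sigma)^4$, in agreement with \cite{BEHL}.

\section{On the point spectrum}\label{s spec}

The description \eqref{domain} also yields the eigenvalue criterion of \cite[Proposition 3.1]{AMV2}.

\begin{propo}\label{p spec}
Let $a\in(-m,m)$. A function $u=\Phi(G+g)$ lies in $\ker(T_\Lambda-a)$ if and only if $G=a\Phi^a(g)$ and $\Lambda(g)=(C^a_\sigma-C_\sigma)(g)$. In particular, $a$ is an eigenvalue of $T_\Lambda$ exactly when $\Lambda+C_\sigma-C^a_\sigma$ is not injective.
\end{propo}

\begin{proof}
In Lemma \ref{l dict}, the density $g$ of a given $u\in\EE$ does not depend on $a$. Hence $\Ho u=au$ if and only if $u=\Phi^a(g)$. The same lemma gives $\Phi^a(g)=\Phi(a\Phi^a(g)+g)$, so this is equivalent to $G=a\Phi^a(g)$. In that case $u_++u_-=2C^a_\sigma(g)$, and the condition in \eqref{domain} becomes $C^a_\sigma(g)=(\Lambda+C_\sigma)(g)$.
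\end{proof}

\subsection{Electrostatic shell potentials}
For $\lambda\in\R\setminus\{0\}$, write $H+V_\lambda$ for the operator $T_\Lambda$ with $\Lambda=-(1/\lambda+C_\sigma)$. The values $\lambda=\pm2$ are allowed. The following result is \cite[Theorem 3.3]{AMV2}. Its proof uses a change of gauge which is discontinuous across $\Sigma$, a device studied in \cite{Mas}.

\begin{teo}
A number $a\in(-m,m)$ is an eigenvalue of $H+V_\lambda$ if and only if $\ker(1/\lambda+C^a_\sigma)\neq0$, and also if and only if it is an eigenvalue of $H+V_{-4/\lambda}$. In that case,
$$1/\|C^a_\sigma\|\leq|\lambda|\leq4\|C^a_\sigma\|.$$
In particular, with $C=\sup_{|a|<m}\|C^a_\sigma\|<\infty$, there is no eigenvalue in $(-m,m)$ unless $1/C\leq|\lambda|\leq4C$.
\end{teo}

\begin{proof}
The first equivalence is Proposition \ref{p spec}. Replacing $\lambda$ by $-4/\lambda$ turns $P_\Lambda=-(2i/\lambda)\,\alpha\cdot N$ into its inverse. By \eqref{domain} and \eqref{swap},
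$$s(H+V_\lambda)s=H+V_{-4/\lambda},$$
which gives the second equivalence. So, if $a$ is an eigenvalue, both $-1/\lambda$ and $\lambda/4$ are eigenvalues of $C^a_\sigma$, and their absolute values are at most $\|C^a_\sigma\|$. Finally, $C$ is finite by \eqref{plemelj}.
\end{proof}

\end{document}
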